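\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\begin{center}{\Large\bf Fuzzy Spikes and Wormholes\\[2mm] in String and Fivebrane Backgrounds}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}
\begin{center}{\large\bf Abstract}\end{center}
Fuzzy BIons are constructed from D0-branes in the backgrounds of strings and NS5-branes. We keep the whole Born-Infeld square root and treat the metric as a function of the matrix coordinates, with an explicit ordering. Finite matrices cannot describe a free static BIon, while solutions of infinite size exist. This reverses an earlier conclusion. In the macroscopic string background we obtain a spike which solves the symmetrized-trace action to all orders. In the NS5-branes background we construct spikes, and we show that every two-sided axially symmetric solution at the critical electric field is a wormhole. Such wormholes exist for every neck radius above $2\pi\ell_s/\sqrt{N_5}$. In the fivebrane throat and in $AdS_3\times S^3$ we find solutions in closed form. Finally, we prove that large abelian wormholes with a non-critical electric field have exact matrix counterparts.

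\section{Introduction}

A D2-brane which carries magnetic flux can be built from D0-branes with non-commuting coordinates, as in the Myers effect [1]. In flat spacetime the Yang-Mills approximation to the D0-brane action has a fuzzy spike [2], a fuzzy tube [3] and a fuzzy wormhole [4] among its solutions. The wormhole was found by Kim, and its discrete equations were classified by Arnlind, Hoppe and Kontsevich. These are the matrix versions of the abelian BIons [5] and supertubes [6]. Fuzzy tori, fuzzy funnels and abelian BIons have also been studied in curved spacetimes [7].

The fuzzy BIon of D0-branes in a curved spacetime was considered by Huang [8]. He expanded the action to second order in commutators and evaluated the metric at a single averaged radius. He obtained a spike in the NS5-branes background and concluded that in a curved spacetime its matrices must be finite. The wormhole in that background was left open, as were the solutions in the macroscopic string and $AdS_3$ backgrounds. To our knowledge they have not been found since. We treat these problems without either approximation, using the ansatz of [2,4].

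In section II we derive the Lagrangian and show that a free BIon needs infinite matrices. In section III we give the all-order spike in the string background. In section IV we construct wormholes and spikes in the full NS5-branes geometry. The tool is a quantity whose total change along the matrix is at most $2\pi/N_5$ on each end. Section V solves the throat and $AdS_3\times S^3$ in closed form. Section VI constructs wormholes with a non-critical electric field. The limits of the results are discussed in the last section.

\section{Non-abelian Born-Infeld Action with a Matrix-valued Metric}

We set $\lambda=2\pi\ell_s^2=1$ and consider the backgrounds
\begin{equation}
ds^2=f^{-1}(-dt^2+dz^2)+h\,(dx^2+dy^2)+\cdots,\qquad B_{0z}=-f^{-1},\qquad e^{2\phi}=h/f ,
\end{equation}
in which $f$ and $h$ depend on $u=x^2+y^2$. With $k=N_5/2\pi$, and with $k_1$ proportional to the number of strings, the examples are [9]
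\begin{center}
\begin{tabular}{l|c|c}
 & $f$ & $h$\\ \hline
vacuum & $1$ & $1$\\
macroscopic strings & $1+k_1/u^3$ & $1$\\
NS5-branes (with strings if $k_1>0$) & $1+k_1/u$ & $1+k/u$\\
NS5-branes throat & $1$ & $k/u$\\
$AdS_3\times S^3$ & $k_1/u$ & $k/u$
\end{tabular}
\end{center}
The omitted coordinates can be set to zero because this locus is fixed by a rotational symmetry. The magnetic two-form of the fivebranes is taken in an invariant gauge in which it vanishes there.

The Myers Lagrangian for D0-branes is [1]
\begin{equation}
L=-T_0\,{\rm STr}\Big(e^{-\phi}\sqrt{-P\big[E_{00}+E_{0i}(Q^{-1}-\delta)^{ij}E_{j0}\big]\det Q}\Big),
\label{myers}
\end{equation}
where $E=g+B$, $Q^i{}_j=\delta^i_j+\br{X^i}{X^l}E_{lj}$ and $\br{A}{B}\equiv i[A,B]$. We write $X^i=(X,Y,Z)$ and $A_0=\Phi$, so that static fields have $v^i\equiv D_tX^i=\br{\Phi}{X^i}$.

All symbols commute under STr. In an orthonormal spatial frame let $\Theta^{ij}=\br{X^i}{X^j}$, let $\omega$ be its dual vector and let $\beta_i=B_{0i}$. Then $\det Q=1+\omega^2$ and $Q^{-1}=(1-\Theta+\omega\omega^T)/(1+\omega^2)$. The expression under the root is
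\begin{equation}
-\big[g_{00}+\beta^2+(v+\beta)^TQ^{-1}(v-\beta)\big]\det Q=-g_{00}(1+\omega^2)-|v+\Theta\beta|^2-(\omega\cdot v)^2 .
\end{equation}
The cross term $2v\cdot\Theta\beta$ is absent from eq.~(2.11) of [8], and it is essential in the string background. After inserting (2.1) the terms $\br{Z}{X}^2$ and $\br{Z}{Y}^2$ cancel. We are left with $L=-T_0\,{\rm STr}\sqrt M$, where
\begin{equation}
M=\frac1h+h\br{X}{Y}^2-\sum_{a=1,2}\Big(2\br{\Phi}{X^a}\br{Z}{X^a}+f\br{\Phi}{X^a}^2\Big)-\frac{\br{\Phi}{Z}^2}{h}-h{\cal P}^2 .
\label{symbol}
\end{equation}
Here ${\cal P}=\frac12\epsilon_{ijl}\br{\Phi}{X^i}\circ\br{X^j}{X^l}$ and $A\circ B=\frac12(AB+BA)$. We call $\Phi=0$ the \emph{critical field}. For $f=1$ the potential in the gauge $B_{0z}=0$ is $\Phi+Z$, so this is the value $a_0=\lambda^{-1}$ of [8].

Except in section III we need a definite ordering. Define
$$W=X+iY,\qquad {\cal E}=\br{\Phi}{W},\qquad U=\frac1h,\qquad \xi(u)=\frac12\int_0^u\sqrt h\,du .$$
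We take $L=-T_0\Tr\sqrt M$ with the Hermitian matrix
\begin{align}
M={}&\big[\xi(W^\dagger W)-\xi(WW^\dagger)\big]^2+\tfrac12\big[U(W^\dagger W)+U(WW^\dagger)\big]\nonumber\\
&-2\sum_a\br{\Phi}{X^a}\circ\br{Z}{X^a}-\tfrac12\big[{\cal E}f(W^\dagger W){\cal E}^\dagger+{\cal E}^\dagger f(WW^\dagger){\cal E}\big]\nonumber\\
&-\br{\Phi}{Z}\,U(X^2+Y^2)\,\br{\Phi}{Z}-{\cal P}\,h(X^2+Y^2)\,{\cal P},
\label{order}
\end{align}
which is required to be positive. Since $W^\dagger W-WW^\dagger=2\br{X}{Y}$, the first bracket is an ordering of $\sqrt h\,\br{X}{Y}$. Thus (\ref{order}) is a gauge covariant ordering of (\ref{symbol}). In the vacuum it is the ordering used by Hyakutake [2].

An axially symmetric surface is described by the chain [2,4]
\begin{equation}
W=\sum_m\sqrt{u_m}\,|m+1\rangle\langle m|,\qquad Z={\rm diag}(z_m),\qquad \Phi={\rm diag}(\Phi_m).
\end{equation}
The link $m$ joins the sites $m$ and $m+1$, and it has the radius $\sqrt{u_m}>0$. A \emph{two-sided} chain has $m\in\mathbb Z$. A \emph{one-sided} chain has $m\ge1$, and we then put $u_0=0$. A subscript $m$ on a function denotes its value at $u_m$, and
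$$a_m=\Phi_{m+1}-\Phi_m,\qquad b_m=z_{m+1}-z_m,\qquad d_m=\xi_m-\xi_{m-1}.$$
We have $W^\dagger W={\rm diag}(u_m)$, $WW^\dagger={\rm diag}(u_{m-1})$ and $\br{\Phi}{Z}=0$. Also ${\cal P}=0$, because it is then proportional to the anti-Hermitian part of the real diagonal matrix ${\cal E}^\dagger\circ\br{Z}{W}$. Therefore $M={\rm diag}(D_m^2)$, with $D_m>0$, and
\begin{equation}
\begin{gathered}
L=-T_0\sum_mD_m,\qquad D_m^2=d_m^2+\tfrac12(G_{m-1}+G_m),\\
G_m=U_m-u_m(2a_mb_m+f_ma_m^2).
\end{gathered}
\label{chain}
\end{equation}

To vary this Lagrangian we introduce
\begin{equation}
S_m=\frac{d_m}{D_m},\qquad \nu_m=\frac12\Big(\frac1{D_m}+\frac1{D_{m+1}}\Big),
\end{equation}
so that $\delta\sum D_m=\sum(S_m\delta d_m+\frac12\nu_m\delta G_m)$. The equations of $z_m$ and $\Phi_m$ say that
\begin{equation}
p=-\nu_mu_ma_m,\qquad q=\nu_mu_m(b_m+f_ma_m)
\label{pq}
\end{equation}
do not depend on $m$. The constant $q$ is the string flux. We next vary $\xi_m$ and then eliminate $a_m$ and $b_m$. With a prime for $d/d\xi$ the result is
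\begin{equation}
S_{m+1}-S_m=\frac12\Big(\nu_mU'_m-\frac{K'_m}{\nu_m}\Big),\qquad G_m=U_m+\frac{K_m}{\nu_m^2},\qquad K=\frac{2pq+fp^2}{u}.
\label{radial}
\end{equation}
Three comments complete the formulation.

(I) \emph{A solution of the chain equations solves all the matrix equations.} For infinite matrices we require stationarity under every variation with finitely many entries. The variation of a function of a diagonal matrix is given entry by entry by divided differences. Hence $\delta M$ has finitely many entries, and $\delta L=-\frac12T_0\sum\delta M_{mm}/D_m$.

The chain is invariant under conjugation by ${\rm diag}(e^{im\alpha})$ combined with $W\to e^{-i\alpha}W$. Only variations neutral under this symmetry contribute to $\delta M_{mm}$. These are the variations of $u_m$, $z_m$, $\Phi_m$ and of the phases of $W_{m+1,m}$, and the phases are pure gauge.

On a one-sided chain $WW^\dagger$ has a zero eigenvalue. It survives the variation, since $W^\dagger$ still maps the first $n+1$ sites into the first $n$ for large $n$. No derivative at $u=0$ is therefore needed. The value assigned to $f(0)$ enters no equation.

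(II) \emph{A spike ends on a string.} As for the abelian BIon, the flux of a one-sided chain needs a source at the tip. A string attached to the first D0-brane adds
\begin{equation}
L_{\rm string}=T_0\,q\,\Phi_{11}.
\label{source}
\end{equation}
The equations at the first site then give (\ref{pq}) with this $q$ and with $p=0$. The same source is implicit in the flat spike of [2].

(III) \emph{There is no BIon of finite size.} Let $X,Y,Z,\Phi$ be finite Hermitian matrices with $M>0$ which make $L+L_{\rm string}$ stationary. No symmetry is assumed. The variation $\delta\Phi=\epsilon{\bf 1}$ gives $q=0$. The variation $\delta Z=\epsilon\Phi$ leaves $\br{\Phi}{Z}$ and ${\cal P}$ unchanged and gives
$$\sum_a\Tr\big(M^{-1/2}\br{\Phi}{X^a}^2\big)=0 .$$
By positivity $\br{\Phi}{X^a}=0$. The variation $\delta\Phi=\epsilon Z$ now gives the same equation with $Z$ in place of $\Phi$. Thus, for all $f$ and $h$,
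\begin{equation}
[Z,X]=[Z,Y]=0 .
\end{equation}
The configuration splits into blocks, each at a single value of $z$, so it contains no spike, tube or wormhole. This extends a familiar trace argument for the flat Yang-Mills matrix model, for which see [10]. The finite spike of [8] carries a constant nonzero flux, and it fails the equations at its two end sites unless a source and a sink are added.

\section{Fuzzy BIons in Macroscopic String Background}

Let $h=1$ and let $f$ be arbitrary. In this section we work directly with the symmetrized trace (\ref{myers}), expanded to all orders in commutators.

By (\ref{symbol}) the function $f$ first occurs at second order in $\Phi$:
\begin{equation}
L=-T_0\,{\rm STr}\Big[\big(1+\br{X}{Y}^2\big)^{1/2}-\big(1+\br{X}{Y}^2\big)^{-1/2}\sum_a\br{\Phi}{X^a}\br{Z}{X^a}\Big]+O(\Phi^2).
\end{equation}
Take $\Phi=0$ and $\br{X}{Y}=\theta{\bf 1}$. The equation of $Z$ is then trivial. At each order the variation with respect to $X$ and $Y$ is a multiple of $\Tr\delta\br{X}{Y}=0$. In the variation with respect to $\Phi$ all factors but two are multiples of the identity, so their order does not matter. The only remaining equation is
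$$(1+\theta^2)^{-1/2}\sum_a\Tr\br{\delta\Phi}{X^a}\br{Z}{X^a}+q\,\delta\Phi_{11}=0 .$$
On a one-sided chain it reads $u_mb_m=q\sqrt{1+\theta^2}$, which gives
\begin{equation}
u_m=2\theta m,\qquad z_m=z_1+\frac{q\sqrt{1+\theta^2}}{2\theta}\sum_{j=1}^{m-1}\frac1j,\qquad m=1,2,\ldots
\end{equation}
\emph{This spike of infinite size solves the symmetrized-trace equations to all orders, for every $f$.} The argument applies equally to (\ref{order}). With $\theta=0$ and no source it gives the tube, in which $u_m$ and $b_m$ are constant.

The profile is the one obtained in [2] from the flat Yang-Mills action. The cancellation of $f$ is the matrix form of the absence of force between a supertube and parallel strings [6]. Wormholes in this background are constructed in section VI.

\section{Fuzzy BIons in the Full NS5-branes Geometry}

We take the critical field, so that $p=K=0$ and $f$ drops out. It costs nothing to space the fivebranes equally on a circle of radius $R\ge0$ in the transverse plane orthogonal to $(x,y)$. Then $h=1+k/(u+R^2)$, and $R=0$ is the background of [8]. The function $V=h^{-1/2}$ satisfies
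\begin{equation}
0\le V<1,\qquad V'=\frac{(1-V^2)^2}{k}=\frac{k}{(u+R^2+k)^2}.
\end{equation}
It is therefore an increasing and concave function of $\xi$. Eq.~(\ref{radial}) becomes
\begin{equation}
\frac{d_m+\frac12V_mV_m'}{D_m}=\frac{d_{m+1}-\frac12V_mV_m'}{D_{m+1}}\equiv P_m,\qquad D_m^2=d_m^2+\frac{V_{m-1}^2+V_m^2}{2}.
\label{crit}
\end{equation}
Once it is solved, $b_m=q/(\nu_mu_m)$ gives the profile for any $q$.

The difficulty is that the right side of (\ref{crit}) is less than one, while the left side need not be. The recursion can therefore stop. To control it we define
\begin{equation}
I_m=V_m\sqrt{\frac{2(c_m-P_m^2)}{1+c_m}},\qquad c_m=1+\tfrac12V_m'^2 .
\end{equation}
Let $n=m\pm1$, and let $D$ belong to the site between the links $m$ and $n$. Inserting the corresponding expression for $P_m$ and expanding the square gives the identity
\begin{equation}
I_m^2=\frac{V_m^2}{D^2}\,\frac{c_mV_n^2+T^2}{1+c_m},\qquad T=V_m+V_m'(\xi_n-\xi_m).
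\label{ident}
\end{equation}
Concavity implies $V_n\le T\le V_n+|\xi_n-\xi_m|\,|V'_n-V'_m|$. Since $|\xi_n-\xi_m|\le D$ and $V_m<1$, we find
\begin{equation}
\frac{V_mV_n}{D}\le I_m\le\frac{V_mV_n}{D}+|V_n'-V_m'| .
\label{sand}
\end{equation}
The interval is symmetric in $m$ and $n$, so it contains $I_n$ as well. Hence
\begin{equation}
|I_{m+1}-I_m|\le|V'_{m+1}-V'_m| .
\label{adiab}
\end{equation}
On a growing chain the right side telescopes, and its sum is at most $1/k$.

(I) Continuation: \emph{Data $(\xi_n,P_n)$ with $P_n\ge-\frac12V_n'$ and $I_n>V_n'$ extend uniquely to a solution with $d_m\ge0$ for all $m>n$. This solution reaches infinite radius.}

Suppose that the two inequalities hold at the link $m$. Then $P_m^2\le c_m-I_m^2<1$. Regard the right side of (\ref{crit}) as a function $F(d)$ of $d=d_{m+1}\ge0$. It has $F(0)=-\frac12V'_m$ and $F(\infty)=1$. With $\tilde V=V(\xi_m+d)$ we have
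$$2D_{m+1}^3\frac{\partial F}{\partial d}=V_m^2+\tilde V(\tilde V-d\tilde V')+V_mV_m'\big(d+\tfrac12\tilde V\tilde V'\big)>0,$$
because $d\tilde V'\le\tilde V$ by concavity. So $F(d)=P_m$ has exactly one root. At the next link $P_{m+1}>0$, and (\ref{adiab}) gives
$$I_{m+1}-V'_{m+1}\ge I_m-V'_m>0 .$$
The recursion therefore never stops.

By (\ref{radial}) the $S_m$ increase strictly. Thus $d_m\ge S_{n+2}V_n>0$ for $m\ge n+2$, and $\xi_m\to\infty$. By (\ref{adiab}) the $I_m$ converge to a limit $\mu$ with $|\mu-I_n|\le V'_n$, so $\mu>0$. Eq.~(\ref{sand}) then gives $D_m\to1/\mu$, and
\begin{equation}
\br{X}{Y}_{mm}\to\theta=\sqrt{\mu^{-2}-1}>0,\qquad u_m\sim2\theta m,\qquad z_m\sim\frac{q}{2\mu\theta}\ln m .
\label{end}
\end{equation}
The end is a fuzzy plane with the logarithmic bending of a BIon.

(II) Fuzzy wormhole: \emph{Every two-sided solution has a single neck, and $u_m\to\infty$ on both sides.}

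We have $|S_m|<1$ and $S_{m+1}-S_m=\nu_mV_mV'_m>0$. Suppose that $S_m\ge0$ for all $m$. Concavity gives $d_m\le V_m/V_m'$, and $D_m\le d_m+V_m$. Therefore
$$S_{m+1}-S_m\ge\frac{V_m'^2}{2(1+V_m')}\ge\frac{V_0'^2}{2(1+V_0')}\qquad(m\le0),$$
which contradicts $|S_m|<1$. By reflection $S_m\le0$ for all $m$ is also impossible. So $S_m$ changes sign once, and we label a link of smallest radius by $m=0$. Then $d_m\ge S_2V_0>0$ for $m\ge2$, and similarly on the other side. This proves the statement.

Since $F$ increases, the neck has $|P_0|\le\frac12V_0'$. Conversely, any such $P_0$ gives $c_0-P_0^2\ge\frac12(1+c_0)$, that is $I_0\ge V_0$. If $V_0>V_0'$ we can apply (I) to $(\xi_0,P_0)$, and to $(\xi_0,-P_0)$ for the reflected side. The condition $V_0>V_0'$ is
\begin{equation}
(u_0+R^2)(u_0+R^2+k)^3>k^2 .
\label{neck}
\end{equation}
\emph{For each $u_0>0$ obeying (\ref{neck}), each $|P_0|\le\frac12V_0'$ and each $q\neq0$ there is exactly one wormhole, up to a translation in $z$. Both of its ends have the form (\ref{end}).}

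For coincident fivebranes $u_0\ge1/k$ suffices. Restoring units, every neck radius
\begin{equation}
r_0\ge\frac{2\pi\ell_s}{\sqrt{N_5}}
\end{equation}
is allowed. The throat extends to $r\sim\sqrt{N_5}\,\ell_s$, so for large $N_5$ the neck can lie deep inside it. In the vacuum the critical field gives constant $S_m$ and no wormhole. These necks are produced by the fivebranes.

(III) Fuzzy spike: On a one-sided chain $\xi_0=0$, and (\ref{crit}) is imposed for $m\ge1$. The free parameter $u_1$ fixes $P_1>0$. By (I) a spike of infinite size exists if $I_1>V_1'$.

For $R=0$ we have $V_0=0$ and $2\xi=(u+k)V+k\,{\rm artanh}\,V$. By (\ref{ident}) the condition is
$$V_1(V_1-V_1'\xi_1)>\sqrt{\big(V_1'^2\xi_1^2+\tfrac12V_1'^2V_1^2\big)\big(2+\tfrac12V_1'^2\big)} .$$
Let $u_1\ge4k$. Then $V_1\ge2/\sqrt5$ and $V_1'\le1/(25k)\le2\pi/25$. Comparing derivatives shows $\xi\le\sqrt{u(u+k)}$, so $V_1'\xi_1\le1/5$. The left side exceeds $0.6$ and the right side is below $0.4$.

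If instead $u_1\le k/2$, then ${\rm artanh}\,V\ge V$ gives
$$2\xi_1V_1'\ge V_1\frac{k(u_1+2k)}{(u_1+k)^2}>V_1 .$$
It follows that $D_1^2(P_1^2-1)=\xi_1V_1V_1'+\frac14V_1^2V_1'^2-\frac12V_1^2>0$, and the recursion stops at once. Thus \emph{for coincident fivebranes a critical spike exists for all $u_1\ge4k$ and for no $u_1\le k/2$.} Its first cell must be at least about as wide as the throat.

For $R>0$, eq.~(\ref{sand}) gives $I_1\ge V_0V_1/D_1$, which tends to $V_0$ as $u_1\to0$. Hence \emph{spikes exist for all sufficiently small $u_1$ when $R^2(R^2+k)^3>k^2$.} They pass through the ring of fivebranes.

\section{Fuzzy BIons in the Throat and in $AdS_3\times S^3$}

Let $h=k/u$ and $\rho_m=\sqrt{u_m}$, so that $\xi_m=\sqrt k\,\rho_m$. We look for solutions with constant $a_m=a$ and $b_m=b$. In the throat $f=1$ and $a$ is free, while in $AdS_3\times S^3$ we take $a=0$. In both cases $G_m=\kappa u_m$ with $\kappa=1/k-2ab-a^2$. For $\kappa>-2k$ eq.~(\ref{chain}) gives
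\begin{equation}
D_m^2=\frac kC\big(\rho_m^2+\rho_{m-1}^2-2C\rho_m\rho_{m-1}\big),\qquad C=\frac{2k}{2k+\kappa}.
\label{chord}
\end{equation}
Suppose that $y_m=1/\rho_m$ obeys the linear recursion
\begin{equation}
y_{m+1}+y_{m-1}=2Cy_m .
\end{equation}
This recursion conserves $y_m^2+y_{m-1}^2-2Cy_my_{m-1}$, so $1/D_m$ is a constant times $y_my_{m-1}$. Then $\nu_mu_m\propto(y_{m-1}+y_{m+1})/y_m$ is constant, which is (\ref{pq}). The radial equation also holds:
$$\frac{\rho_m-C\rho_{m-1}}{D_m}+\frac{\rho_m-C\rho_{m+1}}{D_{m+1}}\;\propto\; y_{m-1}+y_{m+1}-2Cy_m=0 .$$
We obtain the exact solutions
\begin{equation}
z_m=z_0+bm,\qquad
\frac{\rho_*}{\rho_m}=
\begin{cases}
\cos\vartheta(m-m_0), & \kappa>0,\quad C=\cos\vartheta,\\
m-m_0, & \kappa=0,\\
\sinh\vartheta(m-m_0), & \kappa<0,\quad C=\cosh\vartheta .
\end{cases}
\label{exact}
\end{equation}
The conserved quantity is $\rho_*^{-2}$ times $\sin^2\vartheta$, $1$ or $\sinh^2\vartheta$, so $M>0$ in each case. The first line is a wormhole. The other two are spikes in the fivebrane throat, along which infinitely many D0-branes descend with no source at the tip.

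These surfaces reach $r=\infty$ after finitely many steps. As usual for branes in a throat, they must be anchored at a cutoff. We hold the outermost links fixed and impose (\ref{pq}) and (\ref{radial}) on the others. The anchors carry the flux in and out, so there is no conflict with comment (III) of section II.

At the critical field the wormhole is the general solution. In this case $\kappa=1/k$, and by (\ref{chord}) $\sum D_m$ is proportional to the length of the plane polygon with vertices $\rho_me^{im\vartheta}$. Stationarity in $\rho_m$ says that the unit vectors of the two adjacent edges have equal radial components. Their angular components are both positive, so the polygon is a straight line. This is the first line of (\ref{exact}), and (\ref{pq}) then makes $b_m$ constant.

A segment of a line subtends an angle less than $\pi$, and each edge is one D0-brane. Therefore \emph{the number $N$ of D0-branes between the anchors of a critical wormhole, in the throat or in $AdS_3\times S^3$, satisfies}
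\begin{equation}
N<\frac{\pi}{\vartheta}=\frac{N_5}{2}+O(N_5^{-1}),\qquad \cos\vartheta=\frac{N_5^2}{N_5^2+2\pi^2},
\label{bound}
\end{equation}
\emph{wherever the anchors are placed.} The smooth limit of the profile is the known hairpin curve [11].

\section{Fuzzy Wormholes with General Electric Field}

We return to the asymptotically flat backgrounds and allow $p\ne0$. Scale the lengths of the background, and also $p$ and $q$, by $\eta^{-1/2}$. Then $U$ and $K$ are fixed functions of $s=\eta\xi$. For fivebranes one may take $\eta=1/k$. With a dot for $d/ds$, eqs.~(\ref{chain}) and (\ref{radial}) become
\begin{gather}
\Delta_m\equiv s_m-s_{m-1}=\eta D_mS_m,\qquad S_{m+1}-S_m=\frac{\eta\Psi_m}{2\nu_m},\label{step}\\
{\cal R}_m\equiv S_m^2+\frac{U_{m-1}+U_m}{2D_m^2}+\frac{K_{m-1}(1-\varepsilon_{m-1})^2+K_m(1+\varepsilon_m)^2}{2}-1=0,\label{res}
\end{gather}
where $\Psi_m=\nu_m^2\dot U_m-\dot K_m$ and $\varepsilon_m=(D_{m+1}-D_m)/(D_{m+1}+D_m)$.

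The smooth limit is the abelian D2-brane. It has the first integrals
\begin{equation}
D=\frac U\mu,\qquad S^2+J(s)=1,\qquad J\equiv K+\frac{\mu^2}{U},
\end{equation}
with a constant $\mu>0$. We consider an abelian wormhole with its neck at $s_0$ such that
\begin{equation}
J(s_0)=1,\qquad \dot J(s_0)<0,\qquad 0<J(s)<1\quad\hbox{for } s_0<s\le\infty .
\label{hyp}
\end{equation}
We also assume that on $[s_0,\infty)$ the function $U$ has a positive lower bound, and that $\dot U,\ddot U,\dot K,\ddot K$ are bounded by a multiple of $\chi=(1+s-s_0)^{-2}$. The first three backgrounds of section II have these two properties.

We shall show that \emph{for all sufficiently small $\eta$ there is an exact two-sided solution with its neck at $s_0$ and with $s_{-m}=s_m\to\infty$. Uniformly in $m$ it satisfies}
\begin{equation}
D_m=U_m/\mu+O(\eta),\qquad S_m^2+J_m=1+O(\eta).
\label{limit}
\end{equation}
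Eq.~(\ref{res}) couples $D_m$ to both of its neighbours, so we solve it on the whole chain at once.

(I) Trial chains: Let
$$\gamma=\inf_{s\ge s_0}\min(\mu^2/U,\,J)>0,\qquad w(s)=\exp\Big(n\int_{s_0}^s\chi\Big),$$
so that $1\le w\le e^n$. The number $n$ is fixed below, and $\eta$ is then taken small. Constants denoted by $C$ or $C_1$ do not depend on $n$, while those in $O(\cdot)$ may. None depends on $m$, on $\eta$ or on the trial chain.

Take any sequence $\tau=(\tau_m)_{m\ge1}$ with $\|\tau\|=\sup|\tau_m|\le\sqrt\eta$, and set
$$D_m=(1+\delta_m)\frac{U_{m-1}}{\mu},\qquad \delta_m=w_{m-1}\tau_m\qquad(m\ge1).$$
At the neck put $D_0=D_1$, $\delta_0=\delta_1$ and $S_1=-S_0=\eta\Psi_0/4\nu_0$. Eq.~(\ref{step}) then determines $s_1,D_2,S_2,s_2,\ldots$ in turn.

We show by induction that $0<S_m\le2$. This holds for $m=1$, because $\Psi_0=-\dot J(s_0)+O(\sqrt\eta)$. If it holds up to $m$, then $0<\Delta_j\le C\eta$ for $j\le m$, and
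\begin{equation}
|\Psi_j+\dot J_j|\le C\chi_j\big(\eta+\|\tau\|w_j\big).
\label{psi}
\end{equation}
Eq.~(\ref{step}) gives the exact relation
$$S_{j+1}^2-S_j^2=\tfrac12\Psi_j\big[(1+\varepsilon_j)\Delta_j+(1-\varepsilon_j)\Delta_{j+1}\big],$$
in which $|\varepsilon_j|\le C(\eta+\|\tau\|w_j)$. We sum it over $1\le j<m$. The leading part is a Riemann sum of $-\dot J$. It equals $1-J_m+O(\eta)$, since $\ddot J$ is integrable. For the remainder we use
$$\sum_{j<m}\chi_jw_j(\Delta_j+\Delta_{j+1})\le4\int_{s_0}^{s_m}\chi w\le\frac{4w_m}{n},$$
which holds because $\chi w$ changes by less than a factor of two in one step. As $S_1=O(\eta)$, the result is
\begin{equation}
|S_m^2+J_m-1|\le\frac{C_1}{n}\|\tau\|w_m+O(\eta).
\label{energy}
\end{equation}
We fix $n$ so that $C_1/n\le\gamma$.

Choose $\ell>0$ such that $\dot J<0$ on $[s_0,s_0+\ell]$. If $s_m$ lies in this interval, (\ref{psi}) gives $\Psi_m>0$ and $S_{m+1}>S_m$. Otherwise (\ref{hyp}) and (\ref{energy}) bound $S_m$ below by a positive constant, and $S_{m+1}=S_m+O(\eta)>0$. In both cases (\ref{energy}) gives $S_{m+1}\le1+O(\sqrt\eta)\le2$. This completes the induction. It also shows that $\inf_{m\ge1} S_m>0$, so $s_m\to\infty$.

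(II) The fixed point: We have $\varepsilon_m=\frac12(\delta_{m+1}-\delta_m)+O(\eta)$ and $\delta_m^2=O(\eta)$. Expanding (\ref{res}) gives
$${\cal R}_m=(S_m^2+J_m-1)-\alpha_m\delta_m+\tfrac12K_m(\delta_{m+1}+\delta_{m-1})+O(\eta),\qquad \alpha_m=\frac{2\mu^2}{U_m}+K_m .$$
The diagonal term dominates, because
$$\alpha_m-|K_m|=2\min(\mu^2/U_m,\,J_m)\ge2\gamma .$$
Define $({\cal T}\tau)_m=\tau_m+{\cal R}_m/(\alpha_mw_m)$. Neighbouring values of $w$ differ by $O(\eta)$, so (\ref{energy}) yields
\begin{equation}
|({\cal T}\tau)_m|\le\frac{|K_m|+\gamma}{\alpha_m}\|\tau\|+O(\eta)\le\Big(1-\frac{\gamma}{\bar\alpha}\Big)\|\tau\|+O(\eta),
\label{map}
\end{equation}
where $\bar\alpha=\sup_{s\ge s_0}(2\mu^2/U+K)<\infty$.

For small $\eta$ the map ${\cal T}$ thus sends the cube $\|\tau\|\le\sqrt\eta$ into itself. In the product topology this cube is compact and convex. The map is continuous, since each component depends continuously on finitely many $\tau_j$. By the Schauder-Tychonoff theorem, a continuous map of a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point.

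At the fixed point all ${\cal R}_m$ vanish. Eq.~(\ref{map}) gives $\|\tau\|=O(\eta)$, and (\ref{limit}) follows. We extend the chain by $s_{-m}=s_m$, $D_{1-m}=D_m$ and $S_{1-m}=-S_m$, and recover $\Phi_m$ and $z_m$ from (\ref{pq}). This completes the proof.

(III) Examples: If $p^2+2pq>0$, then $K$ is positive and strictly decreasing in the vacuum, string and fivebrane backgrounds, and $U$ is non-decreasing. Every $s_0$ with $K(s_0)<1$ then satisfies (\ref{hyp}), with $\mu^2=U(s_0)(1-K(s_0))$. This gives the fuzzy wormholes of the macroscopic string background. In the vacuum it gives the Born-Infeld version of the Yang-Mills wormholes of [4]. For pure fivebranes
$$J=\mu^2+\frac{p^2+2pq+\mu^2k}{u},$$
so every abelian wormhole of this family satisfies (\ref{hyp}), whatever the sign of $p^2+2pq$.

\section{Conclusion}

We have constructed fuzzy BIons in the string, NS5-branes and $AdS_3\times S^3$ backgrounds from the unexpanded Born-Infeld action. The finite size found in [8] came from evaluating the metric at the mean radius, which diverges on an open surface. With a matrix-valued metric a free static BIon must be infinite, and both spikes and wormholes exist. A finite size appears for the anchored wormhole in the throat, where (\ref{bound}) relates it to the number of fivebranes.

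Two limitations should be noted.

(1) Section III holds for the symmetrized trace. The other results are exact for the ordering (\ref{order}), which differs from the symmetrized trace by terms with additional commutators. The correct ordering in a curved spacetime is known only in part [12], and we do not claim that (\ref{order}) reproduces those terms. The numerical thresholds of section IV, the spike at $R=0$ and the $O(N_5^{-1})$ term in (\ref{bound}) may depend on them. The large wormholes agree with the abelian theory as stated in (\ref{limit}).

(2) The solutions are classical probes, and we have not studied their stability. We have also not shown that the source-free spikes of section V extend to the asymptotically flat region, nor solved $AdS_3\times S^3$ away from the critical field.

\vspace{8mm}
\noindent{\Large\bf References}
\begin{enumerate}
\item R. C. Myers, ``Dielectric-Branes'', JHEP 9912 (1999) 022 [hep-th/9910053].
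\item Y. Hyakutake, ``Fuzzy BIon'', Phys. Rev. D68 (2003) 046003 [hep-th/0305019]; ``Notes on the Construction of the D2-brane from Multiple D0-branes'', Nucl. Phys. B675 (2003) 241 [hep-th/0302190].
\item D. Bak and K. Lee, ``Noncommutative Supersymmetric Tubes'', Phys. Lett. B509 (2001) 168 [hep-th/0103148].
\item N. Kim, ``More on Membranes in Matrix Theory'', Phys. Rev. D59 (1999) 067901 [hep-th/9808166]; J. Arnlind and J. Hoppe, ``The world as quantized minimal surfaces'' [arXiv:1211.1202]; J. Arnlind, J. Hoppe and M. Kontsevich, ``Quantum Minimal Surfaces'' [arXiv:1903.10792].
\item C. G. Callan and J. M. Maldacena, ``Brane dynamics from the Born-Infeld action'', Nucl. Phys. B513 (1998) 198 [hep-th/9708147]; G. W. Gibbons, ``Born-Infeld particles and Dirichlet p-branes'' [hep-th/9709027]; R. Emparan, ``Born-Infeld strings tunneling to D-branes'', Phys. Lett. B423 (1998) 71 [hep-th/9711106].
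\item D. Mateos and P. K. Townsend, ``Supertubes'', Phys. Rev. Lett. 87 (2001) 011602 [hep-th/0103030]; R. Emparan, D. Mateos and P. K. Townsend, ``Supergravity Supertubes'', JHEP 0107 (2001) 011 [hep-th/0106012].
\item Y. Hyakutake, ``Expanded Strings in the Background of NS5-branes via a M2-brane, a D2-brane and D0-branes'', JHEP 0201 (2002) 021 [hep-th/0112073]; S. Thomas and J. Ward, ``Electrified Fuzzy Spheres and Funnels in Curved Backgrounds'' [hep-th/0602071]; D. K. Park, S. Tamaryan and H. J. W. M\"uller-Kirsten, ``General Criterion for the existence of Supertube and BIon in Curved Target Space'', Phys. Lett. B563 (2003) 224 [hep-th/0302145].
\item W.-H. Huang, ``Fuzzy BIons in Curved Spacetimes'' [hep-th/0507248].
\item A. Dabholkar, G. W. Gibbons, J. A. Harvey and F. Ruiz Ruiz, ``Superstrings and Solitons'', Nucl. Phys. B340 (1990) 33; C. G. Callan, J. A. Harvey and A. Strominger, ``Supersymmetric string solitons'' [hep-th/9112030]; A. A. Tseytlin, ``Extreme dyonic black holes in string theory'' [hep-th/9601177].
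\item A. Stern and C. Xu, ``Representations of the Quantum World Sheet'' [arXiv:2612.09838].
\item S. L. Lukyanov, E. S. Vitchev and A. B. Zamolodchikov, ``Integrable model of boundary interaction: the paperclip'' [hep-th/0312168]; Y. Nakayama, Y. Sugawara and H. Takayanagi, ``Boundary States for the Rolling D-branes in NS5 Background'', JHEP 0407 (2004) 020 [hep-th/0406173]; D. Kutasov, ``Accelerating Branes and the String/Black Hole Transition'' [hep-th/0509170].
\item W. Taylor and M. Van Raamsdonk, ``Multiple D0-branes in Weakly Curved Backgrounds'' [hep-th/9904095]; J. de Boer and K. Schalm, ``General covariance of the non-abelian DBI-action'' [hep-th/0108161].
\end{enumerate}
\end{document}
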